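\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Small non-orientable matroids\\ in every finite projective plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\footnotesize {\it Abstract:} We prove that every finite projective plane,
Desarguesian or not, contains a minimal non-orientable matroid with at most
$13$ points. Thus one finite list answers a question of Ziegler for all finite
planes at once. We also show that density alone produces bounded obstructions:
if every $2000$ points of a simple rank-three matroid form an orientable
matroid, then any $n$ of its points and $n$ of its lines have
$O(n^{3/2}e^{-c\sqrt{\log n}})$ incidences, for an absolute constant $c>0$.\par}

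\section{Introduction}

A finite projective plane is never orientable, because the Sylvester--Gallai
theorem holds for pseudolines. This argument uses the whole plane and does not
locate an obstruction. Nor is there a general reason for a small obstruction to
exist. There are infinitely many minimal non-orientable matroids of rank three
\cite{Z,FF,HM}, and deciding orientability is NP-complete \cite{RG}.

Ziegler asked for a minimal non-orientable submatroid of the projective plane
of order $q$, for each prime power $q$ (\cite{OM}, page 337). His own examples
\cite{Z} lie in planes over prime fields. Fl\'orez and Forge \cite{FF} treated
all Desarguesian planes. They found an example with $2m+2$ points in the plane
over $\mathbb F_q$ whenever $m\ge3$ is the characteristic or a divisor of
$q-1$. The least such $m$ is unbounded as $q$ varies, and the embedding uses
the additive or multiplicative group of the field. As far as we know, no bound
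independent of $q$ was available, even for Desarguesian planes.

We show that $13$ points suffice in every finite projective plane
(Theorem~\ref{thirteen}). No coordinates, collineations or assumptions on the
order are needed. The proof is a synthetic version of the classical pigeonhole
argument that solves $x^2+y^2+1=0$ in a finite field.

We then show that the phenomenon does not depend on having a whole plane.
For large $q$, every set of at least $q^{2-1/160}$ points in a plane of order
$q$ contains a non-orientable matroid with at most $2000$ points
(Theorem~\ref{subset}). Finally we remove the ambient plane. In any simple
matroid, $n$ points and $n$ lines have $O(n^{3/2})$ incidences, and projective
planes attain this order. Theorem~\ref{dense} says that excluding the finitely
many non-orientable matroids with at most $2000$ points lowers the bound, in
rank three, to
\[ O\big(n^{3/2}e^{-c\sqrt{\log n}}\big). \]

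For a matroid that is orientable as a whole, the Szemer\'edi--Trotter theorem
\cite{ST} gives $O(n^{4/3})$, since Sz\'ekely's proof \cite{Sz} applies to
pseudolines. Incidence bounds over other fields go back to Bourgain, Katz and
Tao \cite{BKT}, and Lewko \cite{L} recently obtained a bound that is sharp over
prime fields. Forbidden configurations inside the real plane are studied in
\cite{So,BF}. All of these results start from a representation of the entire
configuration. In Theorem~\ref{dense} only sets of bounded size are assumed to
be orientable, and their orientations need not agree with each other. Such a
local hypothesis is really weaker. In Section~\ref{remarks} we see that it
implies neither the Sylvester--Gallai theorem nor the Szemer\'edi--Trotter
bound for unequal numbers of points and lines.

\section{Orders on pencils of lines}\label{orders}

In this section we introduce rows and columns in a matroid and describe how an
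orientation orders them. We then find configurations that play the role of
squares. For ordered projective planes, the monotonicity and sign rules below
are classical (see \cite{PC}). We need them for arbitrary finite sets of
points, so we derive them from the chirotope axioms.

Throughout, $M$ is a finite simple matroid of rank three, its \emph{lines} are
its rank-two flats, and $ab$ is the line through two distinct points $a,b$.
We write $[n]=\{1,\dots,n\}$. Call a triple of elements of $\{0,1,-1\}$
\emph{balanced} if it is $(0,0,0)$ or contains both $1$ and $-1$. An orientable
matroid of rank three has a \emph{chirotope} $\chi$ (\cite{OM}, Sections 3.5
and 3.6). This is an alternating map from triples of points to $\{0,1,-1\}$,
vanishing exactly on the triples that are not bases, such that
\begin{equation}\label{gp}
\big(\chi(a,b,c)\chi(a,d,e),\ -\chi(a,b,d)\chi(a,c,e),\
\chi(a,b,e)\chi(a,c,d)\big)
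\end{equation}
is balanced for all points $a,b,c,d,e$. In particular,
\begin{equation}\label{col}
\chi(a,b,d)\chi(a,c,e)=\chi(a,b,e)\chi(a,c,d)
\quad\text{if }\chi(a,b,c)=0 .
\end{equation}

Fix two points $u\ne v$. A point is \emph{affine} if it is not on $uv$. The
\emph{column} of an affine point $p$ is $x(p)=up$, and its \emph{row} is
$y(p)=vp$. The point common to a column $x$ and a row $y$, if there is one, is
denoted by $(x,y)$. A line containing neither $u$ nor $v$ is \emph{slanted}.

Let $T$ be a set of points, at least one of them affine. An \emph{orientation
of $T$} is a chirotope $\chi$ of $M|(T\cup\{u,v\})$ with $\chi(u,v,p)=1$ for
all affine $p\in T$. If this restriction of $M$ is orientable, then we obtain
such a chirotope by reorienting points. Put
\[ \xi(p,p')=\chi(u,p,p'),\qquad \eta(p,p')=\chi(v,p,p'). \]
In the real plane these are the signs of the differences of the two
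coordinates. Exchanging $u$ with $v$ and $\chi$ with $-\chi$ replaces
$(\xi,\eta)$ by $(-\eta,-\xi)$. So all our statements remain true with rows and
columns exchanged.

\begin{lem}\label{order}
Every orientation of $T$ has the following properties.

(i) For affine $p,p'\in T$, the sign $\xi(p,p')$ depends only on $x(p)$ and
$x(p')$. Declaring $x(p)<x(p')$ when $\xi(p,p')=1$ linearly orders the columns
of the affine points of $T$. In the same way, $\eta$ orders their rows.

(ii) If a slanted line $\ell$ has at least two points in $T$, then
$\xi(p,p')\eta(p,p')$ has the same value $t(\ell)\in\{1,-1\}$ for all distinct
$p,p'\in\ell\cap T$.

(iii) If two such lines meet at a point $w\in T$ of $uv$, then they have the
same value of $t$.
\end{lem}

\begin{proof}
(i) If $x(p)=x(p')$, then \eqref{col} for $(u,p,p',v,p'')$ gives
$\xi(p,p'')=\xi(p',p'')$. For any affine $p,p',p''$, relation \eqref{gp} for
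$(u,v,p,p',p'')$ says that $(\xi(p',p''),-\xi(p,p''),\xi(p,p'))$ is balanced.
This gives transitivity.

(ii) Let $p,p',p''\in\ell\cap T$ be distinct. By \eqref{col} for
$(p,p',p'',u,v)$ we have $\xi(p,p')\eta(p,p'')=\eta(p,p')\xi(p,p'')$, and no
factor is zero. So the symmetric function $\xi\eta$ agrees on any two pairs
that share a point, and hence on all pairs.

(iii) By \eqref{col} for $(u,v,w,p,p')$ and for $(v,u,w,p,p')$, neither
$\xi(w,p)$ nor $\eta(w,p)$ depends on the affine point $p$.
\end{proof}

Thus a slanted line is increasing or decreasing according to the sign
$t(\ell)$. Now fix an affine point $o$. In the real plane with origin $o$, the
next lemma says that $|y|$ increases with $|x|$ and with $|y/x|$.

\begin{lem}\label{three}
Consider an orientation of a set $T$ containing $o$. For affine $p,p'\in T$
outside the row and the column of $o$, put
\[ \lambda=\xi(o,p)\xi(p,p'),\quad \mu=\eta(o,p)\eta(p,p'),\quad
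\nu=t(op)\chi(o,p,p'). \]
Then $(\nu,-\mu,\lambda)$ is balanced. Moreover, among the pairs with
$\xi(o,p)=\xi(o,p')$, the value of $\nu$ depends only on the ordered pair of
lines $(op,op')$.
\end{lem}

\begin{proof}
Relation \eqref{gp} for $(p,u,v,o,p')$ says that
\[ \big(-\chi(o,p,p'),\ \xi(o,p)\eta(p,p'),\ -\xi(p,p')\eta(o,p)\big) \]
is balanced. Multiplying by $-t(op)=-\xi(o,p)\eta(o,p)$ gives the first claim.
If $p''\ne o$ lies on $op$, then \eqref{col} for $(o,p,p'',u,p')$ gives
$\xi(o,p)\chi(o,p,p')=\xi(o,p'')\chi(o,p'',p')$. The same argument applies to
the second point. So $\xi(o,p)\xi(o,p')\chi(o,p,p')$ depends only on
$(op,op')$, and the second claim follows.
\end{proof}

Let $r\ge3$ be odd. A \emph{walk} of length $r$ around $o$ is a sequence
$p_1,\dots,p_r$ of affine points, not necessarily distinct, all outside the row
and the column of $o$, such that $op_1=op_r$ and, for $1\le i<r$,
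\[ y(p_i)=y(p_{i+1})\ \text{ if $i$ is odd},\qquad
x(p_i)=x(p_{i+1})\ \text{ if $i$ is even}. \]
Its \emph{pattern} is $(x(p_1);op_2,\dots,op_{r-1})$ and its \emph{end} is the
row $y(p_r)$. A walk is determined by its pattern and the line $op_1$, since
each point in turn is the intersection of two known lines. Over a field, the
end is the square of the slope of $op_1$ times a constant that depends on the
pattern. The following lemma replaces two facts about ordered fields: nonzero
squares are positive, and an element has at most two square roots.

\begin{lem}\label{walk}
(i) In any orientation of a set containing $o$ and a walk $p_1,\dots,p_r$,
\[ \eta(o,p_r)=\xi(o,p_1)\,t(op_2)\cdots t(op_{r-1}). \]

(ii) If three distinct walks have the same pattern and the same end, then their
points together with $u,v,o$ form a non-orientable matroid.
\end{lem}

\begin{proof}[Proof of (i)]
Multiply the equations $t(op_i)=\xi(o,p_i)\eta(o,p_i)$ for $i\in[r]$. By
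Lemma~\ref{order}(i), the right side reduces to $\xi(o,p_1)\eta(o,p_r)$. On the
left side, $t(op_1)t(op_r)=1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that there is an orientation. Two of the walks, say $(p_i)$ and
$(p_i')$, satisfy $t(op_1)=t(op_1')$. Then $t(op_i)=t(op_i')$ for every $i$.
Starting from $x(p_1)=x(p_1')$ and moving along the walks, we get
$\xi(o,p_i)=\xi(o,p_i')$ and $\eta(o,p_i)=\eta(o,p_i')$ for every $i$.

Let $\lambda_i,\mu_i,\nu_i$ be the signs of Lemma~\ref{three} for
$(p_i,p_i')$. The walks are distinct, so $op_1\ne op_1'$, and that lemma gives
$\nu_r=\nu_1\ne0$. Since $\lambda_1=0$, we have $\mu_1=\nu_1$. For $1<i<r$ we
have $\nu_i=0$ and hence $\lambda_i=\mu_i$. By Lemma~\ref{order}(i),
$\mu_i=\mu_{i+1}$ for odd $i$ and $\lambda_i=\lambda_{i+1}$ for even $i$.
Therefore $\lambda_r=\nu_1=\nu_r\ne0$. As $(\nu_r,-\mu_r,\lambda_r)$ is
balanced, $\mu_r\ne0$. This contradicts $y(p_r)=y(p_r')$.
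\end{proof}

\section{Minimal non-orientable matroids in an arbitrary finite plane}

We now apply Lemma~\ref{walk} to walks of length three. Matroids of rank at
most two are orientable. So a non-orientable restriction of $M$ that is minimal
under inclusion is also minimal under taking minors.

\begin{thm}\label{thirteen}
Every finite projective plane contains a minimal non-orientable matroid with at
most $13$ points.
\end{thm}

\begin{proof}
Let $q$ be the order of the plane, and suppose that every set of at most $13$
points is orientable. Choose three non-collinear points $u,v,o$, and let $e$ be
one of the $(q-1)^2$ lines through none of them. Put
\[ w=e\cap uv,\qquad a=e\cap y(o),\qquad b=e\cap x(o),\qquad d=ow. \]
The lines $d$ and $e$ are slanted, and $o,a,b$ are distinct affine points.

Each of the $q-1$ slanted lines $\ell$ through $o$ gives a walk with pattern
$(x(a);d)$, namely
\[ p_1=x(a)\cap\ell,\qquad p_2=y(p_1)\cap d,\qquad p_3=x(p_2)\cap\ell. \]
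Let $R$ be the set of their ends. By Lemma~\ref{walk}(ii), three of these walks
with the same end would give a non-orientable set of at most $12$ points. Hence
$|R|\ge(q-1)/2$. Exchanging rows and columns, the walks with pattern $(y(b);d)$
end in a set $S$ of at least $(q-1)/2$ columns. Note that $y(o)\notin R$ and
$x(o)\notin S$.

The line $e$ has $q$ affine points, one in each row and one in each column.
At least $(q+1)/2$ of them have their row in $R\cup\{y(o)\}$, and at least
$(q+1)/2$ have their column in $S\cup\{x(o)\}$. So some affine point $p\in e$
has both properties. Let $T$ consist of $u,v,o,w,a,b,p$, one of the above walks
ending in $y(p)$ if $y(p)\in R$, and one ending in $x(p)$ if $x(p)\in S$. Then
$|T|\le13$, so $T$ has an orientation.

Put $\alpha=\xi(o,a)$ and $\beta=\eta(o,b)$; both are nonzero. By
Lemma~\ref{order},
\begin{equation}\label{slope}
t(d)=t(e)=\xi(a,b)\eta(a,b)=\xi(a,o)\eta(o,b)=-\alpha\beta .
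\end{equation}
Lemma~\ref{walk}(i) now gives
\[ \eta(o,p)\in\{0,\alpha t(d)\}=\{0,-\beta\},\qquad
\xi(o,p)\in\{0,\beta t(d)\}=\{0,-\alpha\}. \]
Since $\eta(b,o)=-\beta$, transitivity gives $\eta(b,p)=-\beta$. In particular
$b$ and $p$ are distinct points of the slanted line $e$. So
$\xi(b,p)=\xi(o,p)$ is nonzero, and it equals $-\alpha$. Thus
$t(e)=\xi(b,p)\eta(b,p)=\alpha\beta$, contrary to \eqref{slope}.
\end{proof}

There are only finitely many matroids on at most $13$ points, so a single
finite list serves all finite planes. Over a field, take $o=(0,0)$ and let $e$
be the line $y=x+1$. Then $p$ is a point $(r^2,-s^2)$ with $r^2+s^2+1=0$.

\section{Non-orientability of large subsets of a plane}

In a matroid that is not a plane two lines need not meet, and walks of length
three may be scarce. Walks of length five, however, can be counted by the
Cauchy--Schwarz inequality. In this section we use them to treat subsets of
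planes.

Call $M$ \emph{locally orientable} if all its restrictions to at most $2000$
points are orientable. With $u,v$ fixed, a statement about the order of certain
rows or columns is \emph{$k$-forced} if there is a set $T$ of at most $k$
affine points, meeting all those rows or columns, such that the statement holds
in every orientation of $T$. We call $T$ a \emph{witness}. Orientations restrict
to subsets, so the statement also holds in every orientation of a set
containing $T$.

\begin{lem}\label{class}
Let $M$ be locally orientable, let $o$ be an affine point, and let $N\ge1$ and
$\eps>0$ be real. Let $Q$ be a set of at least $\eps N^2$ affine points outside
the row and the column of $o$. Suppose that $Q$ meets at most $N$ rows, at most
$N$ columns and at most $N$ lines through $o$. Then there is a set of at least
$\eps^8N/2$ rows meeting $Q$, any two of which are $11$-forced to lie on the
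same side of $y(o)$.
\end{lem}

\begin{proof}
Two applications of the Cauchy--Schwarz inequality give at least $\eps^4N^4$
quadruples $(x,y,x_0,y_0)$ for which $(x,y)$, $(x_0,y)$, $(x_0,y_0)$ and
$(x,y_0)$ are points of $Q$; repetitions are allowed. Sort them by $x_0$, $y_0$
and the line joining $o$ to $(x,y)$. There are at most $N^3$ sorts. So at least
$\eps^8N^5$ ordered pairs of quadruples $(x,y,x_0,y_0)$, $(x',y',x_0,y_0)$ are
of the same sort. These pairs give distinct walks
\[ (x,y),\ (x_0,y),\ (x_0,y_0),\ (x',y_0),\ (x',y'). \]
There are at most $N^4$ patterns, so at least $\eps^8N$ of the walks share a
pattern. By Lemma~\ref{walk}(ii), these have at least $\eps^8N/2$ different
ends. For two such ends, $o$ and two corresponding walks form a witness, by
Lemma~\ref{walk}(i).
\end{proof}

\begin{thm}\label{subset}
Let $q$ be sufficiently large. In any projective plane of order $q$, every set
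of at least $q^{2-1/160}$ points contains a non-orientable matroid with at most
$2000$ points.
\end{thm}

\begin{proof}
Suppose that the restriction $M$ to such a set is locally orientable. Choose
$u,v$ in $M$, and let $P$ be the set of affine points of $M$. Then
$|P|=\alpha q^2$ with $\alpha\ge q^{-1/160}/2$. Put $\eps=2q^{-1/17}$.

Fix $o\in P$, and let $Q$ be the set of points of $P$ outside its row and its
column. Apply Lemma~\ref{class} with $N=q$, call the resulting set of rows a
class, remove the points of these rows, and repeat while at least $\eps q^2$
points remain. We get at most $2\eps^{-8}$ disjoint classes of rows, which
cover all but at most $\eps q^2$ points of $Q$. Do the same for columns.

A \emph{block} for $o$ is the set of points of $P$ in one class of rows and one
class of columns. Call $(o,p)\in P^2$ \emph{good} if $p$ lies in a block for
$o$ with at least $4q$ points. For each $o$, the number of $p\in P$ for which
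$(o,p)$ is not good is at most
\[ 2q+2\eps q^2+4q(2\eps^{-8})^2\le3\eps q^2 . \]

By convexity, applied twice, there are at least $\alpha^9q^6$ choices of
columns $x_1,x_2,x_3$ and rows $y_1,y_2,y_3$ with all nine points $(x_i,y_j)$
in $P$. For at most $36\cdot3\eps q^6$ of them, one of the $36$ pairs
$((x_i,y_j),(x_{i'},y_{j'}))$ with $i\ne i'$ and $j\ne j'$ is not good. Since
$9/160<1/17$, for large $q$ there is a choice with all $36$ pairs good. Its
three columns are distinct, and so are its three rows.

We use the standard expansion property of a plane (see \cite{A}). Let a set of
$s\ge4q$ points have $d_\ell$ points on the line $\ell$. Then
$\sum d_\ell=s(q+1)$ and $\sum d_\ell^2=s(q+s)$. So the set meets at least
$s(q+1)^2/(q+s)$ lines, which is more than four fifths of all lines. Hence any
four such sets are met by a common line.

For each of the nine points $o=(x_i,y_j)$, consider the blocks for $o$ that
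contain the four points $(x_{i'},y_{j'})$ with $i'\ne i$ and $j'\ne j$. Choose
a representative of each block, all four on one line. Let $T$ consist of the
nine points, the $36$ representatives, and two witnesses for each
representative. These witnesses place its row and its column on the same sides
of $y(o)$ and $x(o)$ as those of the point it represents. Then
$|T|\le9+36\cdot23$, so $T$ has an orientation.

In this orientation, let $o$ be the one of the nine points that lies in the
middle column and the middle row. Its four representatives $p$ take all four
values $(\pm1,\pm1)$ of $(\xi(o,p),\eta(o,p))$. Their line is therefore
slanted, and it is both increasing and decreasing. This contradicts
Lemma~\ref{order}(ii).
\end{proof}

\section{Non-orientability of matroids with many incidences}

Without an ambient plane there need not be a line through four given large
sets. Instead we will construct many pairs $(A,B)$ of sets of columns such that
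$A$ is forced to lie on one side of $B$. Two pairs $(A,B)$ and $(A',B')$
\emph{cross} if the four sets $A\cap A'$, $A\cap B'$, $B\cap A'$ and $B\cap B'$
are all nonempty. A crossing will contradict orientability, and the first lemma
finds one. Its proof is a halving argument of the kind used by Yannakakis
\cite{Y} for the clique versus independent set problem.

\begin{lem}\label{halving}
Let $K\ge1$, and let $(A_\gamma,B_\gamma)$, $\gamma\in\Gamma$, be a nonempty
finite family of pairs of sets, no two of which (equal or not) cross. Let $Z$
be a finite set. Suppose that for all distinct $z,z'\in Z$, at least
$|\Gamma|/K$ indices $\gamma$ satisfy $z\in A_\gamma$ and $z'\in B_\gamma$.
Then $|Z|\le(2K)^{\log_2(2K)}$.
\end{lem}

\begin{proof}
For $U\subseteq Z$, let $\Gamma(U)$ be the set of $\gamma$ for which both
$A_\gamma$ and $B_\gamma$ meet $U$. Suppose that $|U|\ge2$. Then
$|\Gamma(U)|\ge|\Gamma|/K$. By averaging, some $\gamma$ satisfies
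\[ |A_\gamma\cap U|\,|B_\gamma\cap U|\ge|U|(|U|-1)/K\ge|U|^2/(2K), \]
so both factors are at least $|U|/(2K)$. Since no pair crosses
$(A_\gamma,B_\gamma)$, the subsets $\Gamma(A_\gamma\cap U)$ and
$\Gamma(B_\gamma\cap U)$ of $\Gamma(U)$ are disjoint. Hence there is
$U'\subseteq U$ with $|U'|\ge|U|/(2K)$ and $|\Gamma(U')|\le|\Gamma(U)|/2$.

Let $h=\lfloor\log_2(2K)\rfloor$. If $|Z|>(2K)^h$, then $h$ such steps lead
from $Z$ to a set $U$ with $|U|\ge2$ and
$|\Gamma(U)|\le2^{-h}|\Gamma|<|\Gamma|/K$. This is impossible.
\end{proof}

Let $N\ge1$ and $0<\rho\le1/2$ be real. An \emph{$(N,\rho)$-grid} consists of
two points $u,v$, a set $P$ of affine points and a set $F$ of slanted lines
with the following properties.

(a) The set $X$ of columns meeting $P$ and the set $Y$ of rows meeting $P$ have
at most $N$ elements each.

(b) We have $|F|\le N^2$, and each point of $P$ is on at most $N$ lines of $F$.

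(c) There are at least $\rho N^3$ incidences between $P$ and $F$, and the
points in each row of $Y$ account for at least $\rho N^2$ of them.

A \emph{link} of the grid is an ordered pair $(o,p)$ of distinct points of $P$
with $op\in F$.

\begin{lem}\label{color}
Consider an $(N,\rho)$-grid in a locally orientable matroid, and let
$0<\eps<1$. There is a coloring $\kappa$ of some ordered pairs of distinct rows
of $Y$, with at most $16\eps^{-18}$ colors, such that:

(i) if $\kappa(w,y)=\kappa(w',y')$, then the statement ``$w<y$ if and only if
$w'<y'$'' is $33$-forced;

(ii) the pair $(y(o),y(p))$ is uncolored for at most $3\eps N^4$ links $(o,p)$.
\end{lem}

\begin{proof}
For each $w\in Y$ we first build a partial coloring $\kappa_w$ of
$Y\setminus\{w\}$. Suppose that some $o\in P$ in the row $w$ has at least
$\eps N^2$ links $(o,p)$ with $y(p)$ not yet colored. Apply Lemma~\ref{class}
to these points $p$, and give the resulting rows a new color. Repeat as long as
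possible. At most $2\eps^{-8}$ colors are used, and two rows of the same color
are $11$-forced to lie on the same side of $w$.

Let $H$ be the set of pairs $(w,y)$ for which both $\kappa_w(y)$ and
$\kappa_y(w)$ are defined. Since $|P|\le N^2$, we have $(y(o),y(p))\in H$ for
all but at most $2\eps N^4$ links. Regard $(w,y)\in H$ as an edge from a left
vertex $(w,\kappa_w(y))$ to a right vertex $(y,\kappa_y(w))$. This makes $H$ a
simple bipartite graph with at most $4\eps^{-8}N$ vertices. If two edges
$(w,y)$ and $(w',y')$ share a vertex, then the statement in (i) is $11$-forced.

We now color the edges of $H$. If at least $\eps N^2$ edges are uncolored, then
they contain a nonempty subgraph of minimum degree at least $\eps^9N/4$. Choose
a vertex of this subgraph, and give a new color to all edges of the subgraph
that are incident with a neighbor of that vertex. There are at least
$\eps^{18}N^2/16$ such edges. Any two of them are connected by at most three
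steps between edges sharing a vertex, which gives (i). Since $|H|\le N^2$, the
process stops after at most $16\eps^{-18}$ rounds. Fewer than $\eps N^2$ pairs
of $H$ then remain uncolored, and each comes from at most $N^2$ links. This
gives (ii).
\end{proof}

\begin{lem}\label{grid}
There is an absolute constant $C_1$ such that every $(N,\rho)$-grid in a
locally orientable matroid satisfies $\log N\le C_1\log^2(1/\rho)$.
\end{lem}

\begin{proof}
Put
\[ \sigma=\frac{\rho^2}{2},\quad \tau=\sigma^5,\quad
\eps=\frac{\rho\tau^3}{100},\quad m=\lfloor16\eps^{-18}\rfloor,\quad
K=\Big(\frac{m^4}{\eps}\Big)^6 . \]
The numbers $1/\sigma$, $1/\eps$ and $2K$ are bounded by a fixed power of
$1/\rho$. In particular we may assume that $N\ge1/\eps$. Let $\kappa$ be the
coloring of Lemma~\ref{color}, with colors in $[m]$.

\smallskip\noindent
\emph{Step 1: a set of rows in which almost all pairs are colored.}
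A line of $F$ has at most $N$ points in $P$. So by (b) and (c), at least
$\rho N^2/2$ lines of $F$ have at least $\rho N/2$ points in $P$. By
Lemma~\ref{color}(ii), one of these lines carries at most $6\eps N^2/\rho$
links whose pair of rows is uncolored. Let $W$ be the set of rows of its points
in $P$. Then $|W|\ge\rho N/2$. The number of uncolored pairs in $W^2$,
including the diagonal, is at most
\begin{equation}\label{uncolored}
6\eps N^2/\rho+N\le7\eps N^2/\rho .
\end{equation}
Regard each $g\in F$ as a partial injection from $X$ to $W$, where $g(x)=y$
means that $y\in W$ and $(x,y)\in P\cap g$. By (c), the sizes of the domains
add up to at least $\sigma N^3$. It follows that $|F|\ge\sigma N^2$.

\smallskip\noindent
\emph{Step 2: a set of columns in which every pair lies in many domains.}
We use dependent random choice \cite{FS}. Let $h$ be the least positive integer
with $\sigma^h\le N^{-1/2}$. Choose $h$ lines of $F$ independently and
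uniformly, and let $U$ be the intersection of their domains. If the column $x$
lies in $d_x$ domains, then by convexity
\[ \mathbb E|U|\ge\sum_{x\in X}(d_x/N^2)^h\ge\sigma^hN\ge\sigma\sqrt N . \]
The expected number of pairs in $U$ that lie in fewer than $\sigma^4|F|$
domains is at most $N^2\sigma^{4h}\le1$. Delete one column from each such pair.
For some choice of the lines, this leaves a set $Z$ with
\begin{equation}\label{large}
|Z|\ge\sigma\sqrt N-1 ,
\end{equation}
any two elements of which lie together in at least $\sigma^4|F|\ge\tau N^2$
domains. We may assume that $|Z|\ge2$, since otherwise \eqref{large} proves the
lemma.

\smallskip\noindent
\emph{Step 3: a family of pairs without crossings.}
Let $(i,j)$ run over the six ordered pairs of distinct elements of $[3]$. Let
$\Gamma$ be the set of families
\[ \gamma=(g_{ij},w_{ij},\alpha_{ij},\beta_{ij})_{(i,j)}
\in(F\times W\times[m]\times[m])^6 \]
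for which there exist rows $y_0,y_1,y_2,y_3$ with
\begin{equation}\label{star}
\kappa(y_i,y_j)=\alpha_{ij}\quad\text{and}\quad\kappa(y_0,y_j)=\beta_{ij}
\quad\text{for all }(i,j).
\end{equation}
These four rows are necessarily distinct. We have $|\Gamma|\le(m^2N^3)^6$. Put
\begin{align*}
A_\gamma&=\{x\in X:\kappa(g_{ij}(x),w_{ij})=\alpha_{ij}\text{ for all }(i,j)\},\\
B_\gamma&=\{x\in X:\kappa(g_{ij}(x),w_{ij})=\beta_{ij}\text{ for all }(i,j)\},
\end{align*}
where each condition requires its left side to be defined.

Let $a,a'\in A_\gamma$ and $b,b'\in B_\gamma$. We claim that the statement
\begin{equation}\label{split}
\max(a,a')<\min(b,b')\quad\text{or}\quad\max(b,b')<\min(a,a')
\end{equation}
is $816$-forced. Fix rows as in \eqref{star}. For each $(i,j)$ and each
$x\in\{a,a',b,b'\}$, take the point $(x,g_{ij}(x))$. Take also a witness from
Lemma~\ref{color}(i) comparing $(g_{ij}(x),w_{ij})$ with $(y_i,y_j)$ for
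$x=a,a'$, and with $(y_0,y_j)$ for $x=b,b'$. This makes at most
$6\cdot4\cdot34=816$ points.

In any orientation of these points, two of $y_1,y_2,y_3$ lie on the same side
of $y_0$. So for some $(i,j)$, the row $y_j$ is strictly between $y_i$ and
$y_0$. The witnesses then put $g_{ij}(a)$ and $g_{ij}(a')$ on one side of
$w_{ij}$, and $g_{ij}(b)$ and $g_{ij}(b')$ on the other. The line $g_{ij}$ is
increasing or decreasing, so \eqref{split} holds. This proves the claim.

Suppose that the pairs of $\gamma,\gamma'\in\Gamma$ cross, and choose
\[ z_1\in A_\gamma\cap A_{\gamma'},\quad z_2\in A_\gamma\cap B_{\gamma'},\quad
z_3\in B_\gamma\cap A_{\gamma'},\quad z_4\in B_\gamma\cap B_{\gamma'}. \]
The two witnesses given by the claim, together with $u$ and $v$, have at most
$1634$ points. So their union has an orientation. There $\{z_1,z_2\}$ is
separated from $\{z_3,z_4\}$ as in \eqref{split}, and $\{z_1,z_3\}$ is
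separated from $\{z_2,z_4\}$. If $z_1<z_4$, then this gives both $z_2<z_3$ and
$z_3<z_2$. The case $z_4<z_1$ is symmetric. Hence no two pairs cross.

\smallskip\noindent
\emph{Step 4: any two columns of $Z$ are separated many times.}
Fix distinct $z,z'\in Z$. Let $G\subseteq W^2$ be the set of pairs
$(g(z),g(z'))$, where $g\in F$ has $z$ and $z'$ in its domain. Two points
determine a line, so each element of $G$ comes from exactly one $g$. Thus
$|G|\ge\tau N^2$.

For $(y,y')\in G$ and $w\in W$, the \emph{type} of the triple $(y,y',w)$ is
$(\kappa(y,w),\kappa(y',w))$, provided that both colors are defined. Call a
triple \emph{common} if it has a type that is shared by at least $\eps N^3/m^2$
such triples. By \eqref{uncolored}, the number of triples that are not common
is at most
\[ 14\eps N^3/\rho+\eps N^3\le15\eps N^3/\rho . \]

By convexity, there are at least $\tau^3N^4$ quadruples $(y_0,y_1,y_2,y_3)$
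with $(y_i,y_0)\in G$ for $i\in[3]$. In at most $90\eps N^4/\rho<\tau^3N^4$ of
them, one of the six triples $(y_i,y_0,y_j)$ is not common. Choose a quadruple
in which all six are common, and define $\alpha_{ij}$ and $\beta_{ij}$ by
\eqref{star}. For each $(i,j)$, there are at least $\eps N^3/m^2$ choices of
$(g_{ij},w_{ij})$ for which $(g_{ij}(z),g_{ij}(z'),w_{ij})$ has type
$(\alpha_{ij},\beta_{ij})$. Every combination of these choices is an element
$\gamma\in\Gamma$ with $z\in A_\gamma$ and $z'\in B_\gamma$. Their number is at
least $(\eps N^3/m^2)^6\ge|\Gamma|/K$.

\smallskip
By Steps 3 and 4, Lemma~\ref{halving} applies. Together with \eqref{large}, it
gives $\sigma\sqrt N\le1+(2K)^{\log_2(2K)}$. Taking logarithms completes the
proof.
\end{proof}

It remains to find a grid in an arbitrary dense configuration. As in
\cite{BKT}, we do this by choosing two points that are joined to many common
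points.

\begin{thm}\label{dense}
There are absolute constants $C,c>0$ with the following property. Let $M$ be a
simple matroid of rank three in which every restriction to at most $2000$
points is orientable. Then at most $n$ points and at most $n$ lines of $M$
determine at most
\[ Cn^{3/2}e^{-c\sqrt{\log n}} \]
incidences.
\end{thm}

\begin{proof}
Put $N=2\sqrt n$, and write the number of incidences as $\delta N^3$. If
$\delta N<4$, then there are fewer than $16n$ incidences. So assume that
$\delta N\ge4$. Degrees will refer to the incidence graph of the given points
and lines.

Suppose that $a$ of the points have $d_\ell$ members on the line $\ell$. Then
$\sum d_\ell(d_\ell-1)\le a^2$, so by the Cauchy--Schwarz inequality
$\sum d_\ell\le n+a\sqrt n$. For the points of degree greater than $N$ we also
have $\sum d_\ell\ge2a\sqrt n$, and therefore $\sum d_\ell\le2n$. Two lines
share at most one point, so the same bound holds for the lines of degree
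greater than $N$. Discard all these points and lines. We lose at most $4n=N^2$
incidences, so at least $\delta N^3/2$ remain.

Next, discard points and lines of degree less than $\delta N$, one at a time.
There are at most $2n=N^2/2$ points and lines in all, so this loses fewer than
$\delta N^3/2$ incidences. We are left with a nonempty configuration in which
all degrees lie between $\delta N$ and $N$. In particular $\delta\le1$. From
now on we use only its points and lines.

For each point $p$, there are at least
$\delta N(\delta N-1)^3\ge\delta^4N^4/4$ ordered pairs $(u,v)$ of other points
that are joined to $p$ by two different lines. There are at most $N^2/4$
points. So some pair $(u,v)$ arises in this way from every point of a set $P$
with $|P|\ge\delta^4N^2$. With respect to $u,v$, the points of $P$ are affine,
and they meet at most $N$ columns and at most $N$ rows.

Let $F$ be the set of remaining lines that are slanted, and put
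$\rho=\delta^5/4$. Each point of $P$ is on at least $\delta N-2\ge\delta N/2$
lines of $F$. This gives at least $2\rho N^3$ incidences. Delete from $P$ the
rows that account for fewer than $\rho N^2$ of them. The result is an
$(N,\rho)$-grid. By Lemma~\ref{grid},
\[ \delta^5/4\le\exp\big(-\sqrt{(\log N)/C_1}\big), \]
and the theorem follows.
\end{proof}

A projective plane has as many lines as points. The next statement shows that
having nearly so few lines already produces a bounded obstruction.

\begin{cor}
There is an absolute constant $c'>0$ such that the following holds for all
large $n$. If $M$ has $n$ points, at most $n/2$ of them on any line, and at
most $ne^{c'\sqrt{\log n}}$ lines, then $M$ contains a non-orientable matroid
with at most $2000$ points.
\end{cor}

\begin{proof}
Let a longest line have $k$ points. Each of the at least $n/2$ points outside
it lies on at least $\max(k,(n-1)/(k-1))\ge\sqrt n$ lines. So there are at
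least $n^{3/2}/2$ incidences. Put $c'=c/2$. If $M$ were locally orientable,
then Theorem~\ref{dense}, with $\lfloor ne^{c'\sqrt{\log n}}\rfloor$ in place
of $n$, would allow at most $Cn^{3/2}e^{-(c/4)\sqrt{\log n}}$ incidences.
\end{proof}

\section{Concluding remarks}\label{remarks}

The Fano and Mac Lane matroids are the only minimal non-orientable matroids of
rank three with at most eight points (see \cite{Z,HM}). Neither embeds in the
plane over $\mathbb F_q$ when $q\equiv5\pmod 6$. So the best constant in
Theorem~\ref{thirteen} lies between $9$ and $13$. We have not tried to optimize
the constants $2000$ and $1/160$.

One might expect every proof of non-orientability by counting to have a local
version. The following example shows that this is not so.

\begin{thm}
Let $k,s\ge3$ be integers and let $p>s!\,k^s$ be a prime. Let $M$ be the
restriction of the affine plane over $\mathbb F_p$ to $[k]\times\mathbb F_p$.
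Then every line of $M$ has at least $k$ points, and every restriction of $M$ to
$s$ points is representable over $\mathbb Q$.
\end{thm}

\begin{proof}
The vertical lines have $p$ points and the other lines have $k$ points.
Consider $s$ points $(x_i,y_i)$, and regard the $x_i$ as integers in $[k]$.
Take the linear forms in $Y_1,\dots,Y_s$
\[ Y_i-Y_j\qquad\text{and}\qquad(x_j-x_l)Y_i+(x_l-x_i)Y_j+(x_i-x_j)Y_l \]
for distinct $i,j,l$. Their vanishing determines which points coincide and
which triples are collinear. All minors of their coefficient matrix have
absolute value less than $p$. So each set of these forms has the same rank over
$\mathbb Q$ as over $\mathbb F_p$.

Let $\Phi$ be the set of forms that vanish at $(y_1,\dots,y_s)$ over
$\mathbb F_p$. No other form of the list is in the span of $\Phi$ over
$\mathbb F_p$, hence none is in its span over $\mathbb Q$. So some rational
vector $(y_1',\dots,y_s')$ annihilates exactly the forms in $\Phi$. The points
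$(x_i,y_i')$ give the required representation.
\end{proof}

These matroids have no two-point line. They also have $kp$ points and $p^2$
non-vertical lines with $kp^2$ incidences, whereas the Szemer\'edi--Trotter
bound for these numbers is $O(k^{2/3}p^2)$. Thus neither the Sylvester--Gallai
theorem nor the general Szemer\'edi--Trotter theorem follows from excluding
finitely many matroids that are not real-representable.

For equal numbers of points and lines we do not know the true order of
magnitude. Real configurations show that the bound in Theorem~\ref{dense}
cannot be lowered below $n^{4/3}$. Theorem~\ref{subset} saves a power of $q$
inside a plane, but we have not obtained a power saving in general, because the
bound of Lemma~\ref{halving} is not polynomial in $K$. Is there a finite list
of non-orientable matroids whose exclusion gives $O(n^{3/2-\eps})$ incidences
for some $\eps>0$?

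\begin{thebibliography}{99}

\bibitem{A}
N.~Alon, Eigenvalues, geometric expanders, sorting in rounds, and Ramsey
theory. \emph{Combinatorica} {\bf 6} (1986), 207--219.

\bibitem{BF}
M.~Balko and N.~Frankl, On forbidden configurations in point-line incidence
graphs. arXiv:2409.00954.

\bibitem{OM}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~Ziegler,
\emph{Oriented Matroids}, second edition. Cambridge University Press,
Cambridge, 1999.

\bibitem{BKT}
J.~Bourgain, N.~Katz, and T.~Tao, A sum-product estimate in finite fields, and
applications. \emph{Geom. Funct. Anal.} {\bf 14} (2004), 27--57.

\bibitem{FF}
R.~Fl\'orez and D.~Forge, Minimal non-orientable matroids in a projective
plane. \emph{J. Combin. Theory Ser. A} {\bf 114} (2007), 175--183;
arXiv:2202.09621.

\bibitem{FS}
J.~Fox and B.~Sudakov, Dependent random choice. \emph{Random Structures
Algorithms} {\bf 38} (2011), 68--99.

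\bibitem{HM}
H.~Hiraishi and S.~Moriyama, Minimal non-orientable matroids of rank three.
\emph{European J. Combin.} {\bf 50} (2015), 123--137.

\bibitem{L}
M.~Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields.
arXiv:2609.27023.

\bibitem{PC}
S.~Prie\ss-Crampe, \emph{Angeordnete Strukturen: Gruppen, K\"orper, projektive
Ebenen}. Springer, Berlin, 1983.

\bibitem{RG}
J.~Richter-Gebert, Testing orientability for matroids is NP-complete.
\emph{Adv. in Appl. Math.} {\bf 23} (1999), 78--90.

\bibitem{So}
J.~Solymosi, Dense arrangements are locally very dense. I. \emph{SIAM J.
Discrete Math.} {\bf 20} (2006), 623--627.

\bibitem{Sz}
L.~Sz\'ekely, Crossing numbers and hard Erd\H{o}s problems in discrete
geometry. \emph{Combin. Probab. Comput.} {\bf 6} (1997), 353--358.

\bibitem{ST}
E.~Szemer\'edi and W.~T.~Trotter, Extremal problems in discrete geometry.
\emph{Combinatorica} {\bf 3} (1983), 381--392.

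\bibitem{Y}
M.~Yannakakis, Expressing combinatorial optimization problems by linear
programs. \emph{J. Comput. System Sci.} {\bf 43} (1991), 441--466.

\bibitem{Z}
G.~Ziegler, Some minimal non-orientable matroids of rank three.
\emph{Geom. Dedicata} {\bf 38} (1991), 365--371.

\end{thebibliography}

\end{document}
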